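\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs for Gutkin curves and polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aougab, Sun, Tabachnikov and Wang proved two theorems on the equiangular chord property. One concerns infinitesimal deformations of circles in $\mathbb S^2$ and $\mathbb H^2$, and the other concerns Euclidean polygons. We give short, self-contained proofs of both. The first theorem, together with its converse, follows from Clairaut's integral. For the second, one Galois conjugation and one inequality between sines replace the Connelly--Csik\'os solution of a trigonometric Diophantine equation. We also correct the polygon theorem for $(2k,k)$-gons with $k\ge4$ even.
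\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, closed, oriented convex curve in $\mathbb E^2$, $\mathbb S^2$ or $\mathbb H^2$, and let $0<\alpha<\pi$. Suppose that every geodesic chord that leaves $C$ at the angle $\alpha$ also arrives at the angle $\alpha$. Then $C$ is called a \emph{Gutkin curve} with \emph{contact angle} $\alpha$. Such curves arise as billiard tables with an invariant circle of constant angle, and in capillary floating. Gutkin showed that a non-circular one exists in $\mathbb E^2$ exactly when $k\tan\alpha=\tan k\alpha$ for some integer $k\ge2$; see \cite{Gu}.

Aougab, Sun, Tabachnikov and Wang \cite{ASTW} studied two variants of this problem. The first is infinitesimal; precise definitions are given in Section \ref{sec:var}.

\begin{question}
When can a circle in $\mathbb S^2$ or $\mathbb H^2$ be deformed non-trivially, to first order, through Gutkin curves with a given contact angle?
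\end{question}

\begin{theorem}\label{thm:curves}
Let $C$ be a circle of radius $R$ in $\mathbb H^2$, or of radius $R<\pi/2$ in $\mathbb S^2$. Define $c\in(0,\pi)$ by
\[
\cot c=\cosh R\cot\alpha\quad\text{in }\mathbb H^2,\qquad
\cot c=\cos R\cot\alpha\quad\text{in }\mathbb S^2 .
\]
Then $C$ has a non-trivial infinitesimal deformation through Gutkin curves with contact angle $\alpha$ if and only if, for some integer $k\ge2$,
\begin{equation}\label{eq:gutkin}
k\tan c=\tan kc .
\end{equation}
\end{theorem}

We read (\ref{eq:gutkin}) as $k\cos kc=\cot c\,\sin kc$, so that it also makes sense for $c=\pi/2$. The ``only if'' part is Theorem 1.1 of \cite{ASTW}; for spherical radii $R\ge\pi/2$, see Remark \ref{rem:radii}. The proof in \cite{ASTW} uses the second derivatives of the chord length to find a special parameter on a Gutkin curve. It then derives a non-linear difference-differential equation, linearizes it, and removes the first harmonics by a curvature computation. We obtain the linear equation directly from Clairaut's integral, in both geometries at once.

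The second variant is discrete. Let $P$ be a convex $n$-gon with vertices $v_j$, $j\in\mathbb Z/n$, in counterclockwise order, and let $2\le k\le n/2$. Then $P$ is a \emph{Gutkin $(n,k)$-gon} if there is an angle $\alpha$ with
\[
\angle v_{j+1}v_jv_{j+k}=\angle v_{j+k-1}v_{j+k}v_j=\alpha\quad\text{for all }j .
\]
It is \emph{non-trivial} if it is not regular.

\begin{question}
For which $n$ and $k$ is there a non-trivial Gutkin $(n,k)$-gon?
\end{question}

\begin{theorem}\label{thm:polygons}
Let $2\le k\le n/2$. A non-trivial Gutkin $(n,k)$-gon exists if and only if $\gcd(n,k-1)>1$ or $n=2k\ge6$.
\end{theorem}

This is Theorem 1.2 of \cite{ASTW}, with a necessary correction. The statement there omits the alternative $n=2k\ge6$, and so it fails when $n=2k$ and $k\ge4$ is even, for instance for $(n,k)=(8,4)$. The omission is an oversight, since Proposition 4.4 of the same paper gives a $(k-2)$-parameter family of Gutkin $(2k,k)$-gons. For all other pairs the two statements agree.

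The hard part of Theorem \ref{thm:polygons} is rigidity when $\gcd(n,k-1)=1$. In \cite{ASTW} it is reduced by Fourier analysis to the equation
\begin{equation}\label{eq:tan}
\tan\frac{kr\pi}{n}\,\tan\frac{\pi}{n}=\tan\frac{k\pi}{n}\,\tan\frac{r\pi}{n},
\end{equation}
which Tabachnikov had met in the study of bicycle polygons \cite{Ta}. The proof then quotes the classification of its solutions by Connelly and Csik\'os \cite{CC}. We keep the Fourier step but need no classification. Because $k-1$ is invertible modulo $n$, a Galois conjugation turns (\ref{eq:tan}) into the equality case of an inequality that is always strict. The only arithmetic input is the irreducibility of the cyclotomic polynomial.

Several ingredients are borrowed. The inscribed polygons in Section \ref{sec:pol} are those of \cite{ASTW}. Conjugating an identity between roots of unity is a standard device. Cyr \cite{Cy} rewrote (\ref{eq:gutkin}) as a ratio of sines and studied it in a cyclotomic field. L\'angi \cite{La} treated four-term recurrences like (\ref{eq:rec}) below through ratios of diagonals of a regular polygon, using a theorem of Conway and Jones. Identity (\ref{eq:product}) is the known product formula for such diagonals \cite{St}. Perturbations of circular billiards in $\mathbb S^2$ and $\mathbb H^2$ are studied in polar coordinates in \cite{CP}, by a Melnikov method.

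\section{The first variation of the contact angle}\label{sec:var}

Take polar coordinates $(\rho,t)$ about the center of $C$. The metric is
\[
d\rho^2+S(\rho)^2dt^2,\qquad S=\sin\ \text{in }\mathbb S^2,\quad S=\sinh\ \text{in }\mathbb H^2,
\]
and $C$ is the curve $\rho=R$, oriented by increasing $t$. The definition of $c$ reads $\cot c=S'(R)\cot\alpha$.

A chord of $C$ with contact angle $\alpha$ spans the polar angle $2c$. Indeed, for $\alpha<\pi/2$, the center, an end of the chord and its midpoint form a right triangle with hypotenuse $R$. Its angle at the end of the chord is $\pi/2-\alpha$. The product of the cotangents of the two acute angles of such a triangle is $S'(R)$, so the angle at the center is $c$. For $\alpha=\pi/2$ the chord is a diameter, and for $\alpha>\pi/2$ one reverses the orientation.

A smooth deformation $C_\varepsilon$ of $C$ has the form
\[
\rho=R+\varepsilon u(t)+O(\varepsilon^2),
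\]
where $u$ is smooth and $2\pi$-periodic. From the point of $C_\varepsilon$ with polar angle $t-c$, draw the chord that leaves at the angle $\alpha$. By transversality it depends smoothly on $t$ and $\varepsilon$. It therefore ends at polar angle $t+c+O(\varepsilon)$, where it meets $C_\varepsilon$ at an angle
\[
\alpha+\varepsilon w(t)+O(\varepsilon^2).
\]
We have an \emph{infinitesimal deformation through Gutkin curves} if $w\equiv0$, that is, if the equiangular chord property holds modulo $\varepsilon^2$.

The deformation is \emph{trivial} if it agrees to first order with a family of circles. Changing the radius by $\varepsilon a$ and moving the center by $\varepsilon b$ in the direction $t_0$ gives $u=a+b\cos(t-t_0)$. So the deformation is non-trivial exactly when $u$ has a harmonic of order at least $2$.

\begin{proposition}\label{prop:var}
With $u_\pm=u(t\pm c)$ and $u'_\pm=u'(t\pm c)$, we have
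\[
S(R)\,w(t)=(u_+-u_-)\cot c-(u'_++u'_-).
\]
\end{proposition}

\begin{proof}
Describe a direction by its angle $\chi$ from $\partial_t$ towards $\partial_\rho$. By Clairaut's theorem, $S(\rho)\cos\chi$ is constant along a geodesic: it is the inner product of the unit velocity with the Killing field $\partial_t$.

Compute modulo $\varepsilon^2$, and write $S,S'$ for $S(R),S'(R)$. The tangent to $C_\varepsilon$ has direction $\varepsilon u'/S$. So the chord leaves in the direction $\varepsilon u'_-/S-\alpha$ and arrives in the direction $\varepsilon u'_+/S+\alpha+\varepsilon w$. (The $O(\varepsilon)$ shift of the endpoint changes $\varepsilon u$ and $\varepsilon u'$ only by $O(\varepsilon^2)$.) Hence
\[
(S+\varepsilon S'u_-)\cos\Big(\alpha-\frac{\varepsilon u'_-}{S}\Big)
=(S+\varepsilon S'u_+)\cos\Big(\alpha+\frac{\varepsilon u'_+}{S}+\varepsilon w\Big).
\]
The terms of order $\varepsilon$ give
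\[
S'u_-\cos\alpha+u'_-\sin\alpha=S'u_+\cos\alpha-(u'_++Sw)\sin\alpha .
\]
Divide by $\sin\alpha$ and use $S'\cot\alpha=\cot c$.
\end{proof}

\section{Infinitesimal Gutkin curves in $\mathbb S^2$ and $\mathbb H^2$}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Write $u=\sum b_ke^{ikt}$, where $b_{-k}=\overline{b_k}$. By Proposition \ref{prop:var},
\[
S(R)\,w(t)=2i\sum_{k\in\mathbb Z} b_k\,(\cot c\,\sin kc-k\cos kc)\,e^{ikt}.
\]
If $w\equiv0$ and the deformation is non-trivial, then $b_k\ne0$ for some $k\ge2$, and this $k$ satisfies (\ref{eq:gutkin}). Conversely, if $k\ge2$ satisfies (\ref{eq:gutkin}), then $u=\cos kt$ is non-trivial and gives $w\equiv0$.
\end{proof}

\begin{remark}\label{rem:radii}
The ``only if'' part holds for all spherical radii. If $R>\pi/2$, pass to the antipodal center. This replaces $R,c$ by $\pi-R,\pi-c$ and preserves (\ref{eq:gutkin}). If $R=\pi/2$, then $c=\pi/2$, and (\ref{eq:gutkin}) holds with $k=3$.
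\end{remark}

\begin{remark}
The computation in \cite{ASTW} detects non-triviality by a non-constant first variation of the curvature. That variation equals $-(u+u'')/S(R)^2$, so the two notions coincide.
\end{remark}

\section{Existence and rigidity of Gutkin polygons}\label{sec:pol}

Put
\[
\theta=\pi/n,\qquad \omega=e^{2i\theta},\qquad d(m)=|1-\omega^m|=2|\sin m\theta| .
\]
All congruences below are modulo $n$. We first reduce the geometry to an equation for $d$.

\begin{proposition}\label{prop:red}
Let $\gcd(n,k-1)=1$. Then every Gutkin $(n,k)$-gon is equiangular. If a non-trivial one exists, then there is an integer $r\not\equiv0,\pm1$ with
\begin{equation}\label{eq:d}
d(k-1)\,d\big(r(k+1)\big)=d\big(r(k-1)\big)\,d(k+1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta_j$ be the exterior angle at $v_j$. The angle sum of the convex polygon $v_jv_{j+1}\dots v_{j+k}$ gives
\[
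2\alpha=\delta_{j+1}+\dots+\delta_{j+k-1}.
\]
Comparing consecutive values of $j$, we see that $(\delta_j)$ has period $k-1$. It also has period $n$, so it is constant. Thus $\delta_j=2\theta$ and $\alpha=(k-1)\theta$.

After a rotation of the complex plane, the sides and diagonals are
\[
v_{j+1}-v_j=x_je^{2ij\theta},\qquad v_{j+k}-v_j=y_je^{i(2j+k-1)\theta},
\]
with $x_j,y_j>0$. The difference of the diagonals numbered $j+1$ and $j$ equals the difference of the sides numbered $j+k$ and $j$. Dividing this relation by $e^{i(2j+k)\theta}$ gives
\[
y_{j+1}e^{i\theta}-y_je^{-i\theta}=x_{j+k}e^{ik\theta}-x_je^{-ik\theta}.
\]
Multiply by $e^{\pm i\theta}$ and take imaginary parts:
\begin{align*}
y_{j+1}\sin2\theta&=x_{j+k}\sin(k+1)\theta+x_j\sin(k-1)\theta,\\
y_{j}\sin2\theta&=x_{j+k}\sin(k-1)\theta+x_j\sin(k+1)\theta .
\end{align*}
Replace $j$ by $j+1$ in the second line and compare with the first:
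\begin{equation}\label{eq:rec}
(x_{j+k+1}-x_j)\sin(k-1)\theta=(x_{j+k}-x_{j+1})\sin(k+1)\theta .
\end{equation}

Write $x_j=\sum_{r\in\mathbb Z/n}b_r\omega^{rj}$. The polygon closes up, so $\sum x_j\omega^j=0$. Hence $b_{-1}=0$ and $b_1=\overline{b_{-1}}=0$. If the polygon is not regular, then $(x_j)$ is not constant, so $b_r\ne0$ for some $r\not\equiv0,\pm1$. For this $r$, equation (\ref{eq:rec}) gives
\[
(\omega^{r(k+1)}-1)\sin(k-1)\theta=\omega^r(\omega^{r(k-1)}-1)\sin(k+1)\theta .
\]
Taking absolute values yields (\ref{eq:d}).
\end{proof}

Equation (\ref{eq:d}) is (\ref{eq:tan}) written with sines and with signs discarded. The next lemma takes the place of \cite{CC}.

\begin{lemma}\label{lem:ineq}
If $r\not\equiv0,\pm1$ and $s\not\equiv0,\pm1$, then $d(1)\,d(rs)<d(r)\,d(s)$.
\end{lemma}

\begin{proof}
Since $d$ is even and $n$-periodic, we may assume $2\le s\le r\le n/2$. The $s$ angles
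\[
a_l=(r-s+1+2l)\theta,\qquad l=0,\dots,s-1,
\]
lie in $(0,\pi)$ and add up to $rs\theta$. Summing the identities $2\sin\theta\sin a_l=\cos(a_l-\theta)-\cos(a_l+\theta)$, whose right sides telescope, we get
\begin{equation}\label{eq:product}
\sin\theta\,\sum_{l=0}^{s-1}\sin a_l=\sin r\theta\,\sin s\theta .
\end{equation}
Now $|\sin(a+b)|\le|\sin a|+|\sin b|$, and the inequality is strict for $a,b\in(0,\pi)$. As $s\ge2$, it follows that $|\sin rs\theta|<\sum\sin a_l$. Substitute this in (\ref{eq:product}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygons}]
\emph{Rigidity.} Suppose that $\gcd(n,k-1)=1$ and that a non-trivial Gutkin $(n,k)$-gon exists. We must show that $n=2k\ge6$.

Take $r$ from Proposition \ref{prop:red}. Choose $q$ with $q(k-1)\equiv1$, and put $s=q(k+1)$. The $n$th cyclotomic polynomial is irreducible over $\mathbb Q$, so $\omega\mapsto\omega^q$ defines an automorphism of $\mathbb Q(\omega)$. It sends $d(m)^2=2-\omega^m-\omega^{-m}$ to $d(qm)^2$. Apply it to the square of (\ref{eq:d}) and take non-negative square roots:
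\[
d(1)\,d(rs)=d(r)\,d(s).
\]
By Lemma \ref{lem:ineq}, $s$ is congruent to $0$, $1$ or $-1$. Multiplying by $k-1$, we find that $n$ divides $k+1$, $2$ or $2k$, respectively. Since $n\ge2k>k+1>2$, this forces $n=2k$.

The pair $(4,2)$ does not occur. In that case every triangle $v_jv_{j+1}v_{j+2}$ is isosceles with apex $v_{j+1}$, so the equiangular polygon is also equilateral.

\smallskip
\emph{Existence when $p=\gcd(n,k-1)>1$.} Following \cite{ASTW}, cut the unit circle into $n$ arcs whose lengths form a non-constant sequence of period $p$. The division points are the vertices of a non-regular convex polygon. Each angle in the definition of a Gutkin $(n,k)$-gon is an inscribed angle subtending $k-1$ consecutive arcs. Since $p$ divides $k-1$, all these angles are equal.

\smallskip
\emph{Existence when $n=2k\ge6$.} Take the side vectors
\[
\big(1+\tfrac12\cos6j\theta\big)\,\omega^j=\omega^j+\tfrac14\big(\omega^{4j}+\omega^{-2j}\big).
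\]
They have the same directions as the sides $\omega^j$ of a regular $n$-gon. Both $\omega^4$ and $\omega^{-2}$ are $k$th roots of unity different from $1$, so any $k$ consecutive sides have the same sum as in that regular polygon. Hence they close up into a convex polygon whose sides and $k$-diagonals have the same directions as in the regular one. It is therefore a Gutkin $(2k,k)$-gon. It is not regular, because the sides numbered $0$ and $k$ have lengths $3/2$ and $1/2$.
\end{proof}

\end{document}
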